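\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Chromatic numbers of stable Kneser hypergraphs]
{Chromatic numbers of stable Kneser hypergraphs:\\ A connectivity bound and an index calculation}
\author{Claude}
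\date{Autonomous unpublished manuscript}

\begin{abstract}
Ziegler, and Alon, Drewnowski, and \L uczak, conjectured that the Kneser hypergraph $\KG^r(n,k)$ keeps its chromatic number when it is restricted to the $r$-stable sets. This is known when $r$ is a power of two. We prove it for every $r$ with exactly one odd prime divisor $p$, for all $k$ and all $n\ge rk$, unless $n-rk$ is a positive multiple of $p(r-1)$. For arbitrary $r$ we prove it whenever no odd prime divides both $r$ and $\lfloor (n-rk)/(r-1)\rfloor$. In the critical cases our connectivity bound is one short of what Dold's theorem requires, and we gain the last degree by an index calculation.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $r\ge2$, $k\ge1$, and $n\ge rk$ be integers. The \emph{Kneser hypergraph} $\KG^r(n,k)$ has the $k$-subsets of $\Z/n$ as vertices and the families of $r$ pairwise disjoint $k$-subsets as edges. Its \emph{chromatic number} $\chi$ is the least number of colors in a vertex coloring without a monochromatic edge. Lov\'asz \cite{Lov} for $r=2$, and Alon, Frankl, and Lov\'asz \cite{AFL} in general, proved that
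\[
\chi(\KG^r(n,k))=\Big\lceil \frac{n-r(k-1)}{r-1}\Big\rceil .
\]
A subset of $\Z/n$ is \emph{$s$-stable} if any two of its elements have cyclic distance at least $s$. The $s$-stable sets induce the subhypergraph $\KG^r(n,k)_{s\text{-stab}}$. Schrijver \cite{Sch} showed that the $2$-stable sets already carry the chromatic number of the Kneser graph. The following common extension of these theorems was proposed in 2002.

\begin{conjecture}[Ziegler \cite{Zie}; Alon, Drewnowski, and \L uczak \cite{ADL}]\label{conj}
For $r\ge 2$, $k\ge1$, and $n\ge rk$,
\[
\chi\big(\KG^r(n,k)_{r\text{\rm-stab}}\big)=\Big\lceil \frac{n-r(k-1)}{r-1}\Big\rceil .
\]
\end{conjecture}

Alon, Drewnowski, and \L uczak \cite{ADL} deduced the conjecture for powers of two from Schrijver's theorem. For other $r$, the formula has been established for weaker notions of stability. Meunier \cite{Meu} treated sets without two consecutive elements in the linear order. Frick \cite{Fri} treated $2$-stable sets, and also $s$-stable sets when $r>6s-6$ is a prime power. For stability $s>r$ see Chen \cite{Che}, Daneshpajouh \cite{Dan}, and Chen, Parker, and Zerbib \cite{CPZ}. Write
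\begin{equation}\label{eq:c}
m:=n-rk=(r-1)c+t,\qquad 0\le t\le r-2,
\end{equation}
so that the conjectured value is $c+2$. The case $c=0$ is trivial. We know of no published case with $c\ge1$ in which the conjecture has been proved for all $k$ and some $r$ that is not a power of two.

\begin{theorem}[One odd prime divisor]\label{thm:main}
Let $r=2^ap^b$, where $p$ is an odd prime, $a\ge0$, and $b\ge1$. Then Conjecture~\ref{conj} holds for all $k\ge1$ and $n\ge rk$ such that $n-rk$ is not a positive multiple of $p(r-1)$.
\end{theorem}

Thus for a prime $r$ and any $k$, only one residue class of $n$ modulo $r(r-1)$ is left out. Theorem~\ref{thm:main} is a special case of the following result.

\begin{theorem}[Arbitrary $r$]\label{thm:general}
Let $c\ge1$ and $t$ be as in \eqref{eq:c}. If no odd prime divides both $r$ and $c$, then Conjecture~\ref{conj} holds. Otherwise let $q_1<\dots<q_j$ be the largest powers, dividing $r$, of the odd primes that divide both. Then Conjecture~\ref{conj} holds if
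$t\ge 1+q_1+q_1q_2+\dots+q_1\cdots q_{j-1}$.
\end{theorem}

We do not decide the conjecture for the parameters that these theorems leave out.

The proofs use a configuration space/test map scheme, as in \cite{AFL}. Our configuration space $X_m$ consists of $r$-tuples of step functions and does not depend on $k$. A proper coloring with $c+1$ colors yields an equivariant map from $X_m$ to a sphere of dimension $(r-1)c-1$. We first construct a highly connected space $\wt D_m$ that maps equivariantly to $X_m$.

\begin{theorem}[Connectivity]\label{thm:conn}
For every $m\ge1$ the space $\wt D_m$ is $(m-2)$-connected.
\end{theorem}

For a prime $r$ and $t\ge1$, Dold's theorem now finishes the proof. For $t=0$ the connectivity is one too low. Blagojevi\'c, Haase, and Ziegler \cite{BHZ} overcame the same deficit for a family of deleted joins of matroids. They covered the deleted join by one highly connected piece and two pieces that the group interchanges. The offending cohomology is then a free module, and by the criterion of \cite{BBM,BLZ} it does not lower the Fadell--Husseini index.

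We carry this idea over to $X_m$. Here the permuted pieces are indexed by the nonempty proper subsets of a $p$-element set. What remains of freeness is that their contribution is annihilated by an Euler class $U$. We have to multiply by $U$ several times, and we control the loss by means of a circle action on $X_m$.

\begin{theorem}[Index]\label{thm:index}
Let $r=p$ be an odd prime and let $m=(p-1)c$, where $c\ge1$ and $p\nmid c$. Then $U^c$ does not lie in the Fadell--Husseini index of $X_m$. In particular, there is no $\mathfrak S_p$-equivariant map $X_m\to S(W_p^{\oplus c})$.
\end{theorem}

The remaining parts of the paper are as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the tools we quote.
\item Section~\ref{sec:proof} proves Theorems~\ref{thm:conn} and~\ref{thm:index}, and derives Theorems~\ref{thm:main} and~\ref{thm:general}.
\item Section~\ref{sec:further} applies Theorem~\ref{thm:conn} to Meunier's conjecture for stability $s\ge r$.
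\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology}
We identify a poset with its order complex. A space is $(-1)$-connected if it is nonempty, and every space is $d$-connected for $d\le-2$. We use two standard gluing facts \cite[Sec.~10]{Bjo}.
\begin{itemize}
\item[(G1)] A union of two $d$-connected complexes with $(d-1)$-connected intersection is $d$-connected.
\item[(G2)] If a nonempty finite family of $d$-connected complexes is closed under intersection, then its union is $d$-connected.
\end{itemize}
Vectors in $\Z^s$ are ordered coordinatewise. We write $\eps_i$ for the unit vectors, $\eps_S=\sum_{i\in S}\eps_i$, and $\one=(1,\dots,1)$. Step functions are right-continuous and have finitely many jumps in bounded intervals.

\subsection{Equivariant tools}
Let $W_r=\{x\in\R^r:\sum x_i=0\}$, with the permutation action of $\mathfrak S_r$. There is no equivariant map from a $d$-connected complex to $Y$ in either of the following situations:
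\begin{itemize}
\item a group of prime order acts freely on a finite complex $Y$ of dimension at most $d$ (Dold \cite{Dol});
\item the group $(\Z/p)^a$ acts on $Y=S^d$ without fixed points (Volovikov \cite{Vol}).
\end{itemize}

Cohomology has coefficients in $\F_p$, where $p$ is an odd prime, and $H_G^*$ denotes Borel cohomology. The \emph{Fadell--Husseini index} \cite{FH} of a $G$-space $X$ is the kernel of $H^*(BG)\to H^*_G(X)$.

Let $G$ be the alternating group on $p$ letters, let $C_p\le G$ be generated by the cyclic shift, and put $h=(p-1)/2$. The even part of $H^*(BC_p)$ is $\F_p[u]$ with $\deg u=2$. The group $G$ preserves an orientation of $W_p$. The Euler class $U\in H^{p-1}(BG)$ of $W_p$ restricts to a nonzero multiple of $u^h$. The normalizer of $C_p$ in $G$ acts on $u$ through the squares in $\F_p^\times$, so the even part of the Tate cohomology $\wh H^*(G;\F_p)$ is $\F_p[U^{\pm1}]$. If $X$ maps equivariantly to $W_p^{\oplus c}\setminus\{0\}$, then $U^c=0$ in $H^*_G(X)$.

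\section{Proof of the main results}\label{sec:proof}

\subsection{The configuration spaces}\label{sub:config}
Fix integers $s\ge2$ and $m\ge1$. Except in Section~\ref{sec:further} we will have $s=r$.

Let $L_m$ be the space of nondecreasing step functions $f\colon\R\to\Z$ with $f(t+1)=f(t)+m$, with the $L^1$-metric on $[0,1]$. The times $T_x$ at which $f$ passes from $x$ to $x+1$ identify $L_m$ with the convex set $\{T_0\le\dots\le T_{m-1}\le T_0+1\}$. Let $\wt N_m=L_m/s\Z$, where $s\Z$ acts by adding constants. The \emph{phase}
\[
\varphi\colon \wt N_m\to S^1,\qquad \varphi(f)=\exp\Big(\frac{2\pi\mathrm i}{s}\int_0^1f(t)\,dt\Big),
\]
is a homotopy equivalence, since it lifts to an $s\Z$-equivariant map $L_m\to\R$ of contractible spaces.

Now let $f\colon\R\to\Z/s$ be a step function with $f(t+1)=f(t)+m$. Its \emph{cost} is the sum of its jumps in one period, each read as an integer in $\{1,\dots,s-1\}$. The cost is congruent to $m$ modulo $s$. Let $N_m$ be the space of such functions of cost at most $m$. The distance between two of them is the measure of the subset of $[0,1]$ on which they differ. Then $N_{m-s}\subseteq N_m$, where $N_{m-s}$ is empty if $m<s$.

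Reduction modulo $s$ is a surjection $\pi\colon\wt N_m\to N_m$. If $f$ has cost $m-sa$ and $f_0$ is a nondecreasing lift with minimal jumps, then the lifts of $f$ in $L_m$ are the functions $f_0+sg$ with $g\in L_a$. This gives the following.
\begin{itemize}
\item[(F)] If $f\notin N_{m-s}$, then $\pi^{-1}(f)$ is a point. If $f\in N_{m-s}$, then $\pi^{-1}(f)\cong L_a/\Z$ with $a\ge1$, and $\varphi$ restricts to a homotopy equivalence $\pi^{-1}(f)\to S^1$.
\end{itemize}

\begin{definition}
Let $X_m\subseteq N_m^s$ consist of the tuples $(f_i)_{i\in\Z/s}$ whose values $f_i(t)$ are pairwise distinct for every $t$. Let $\wt X_m\subseteq \wt N_m^s$ and $\wt D_m\subseteq L_m^s$ be its preimages. The group $\mathfrak S_s$ acts by permuting coordinates.
\end{definition}

\begin{lemma}[The test map]\label{lem:test}
Let $n=sk+m$, and color the $s$-stable $k$-subsets of $\Z/n$ with $C$ colors so that no $r$ pairwise disjoint sets have the same color. Then there is a continuous map $F\colon N_m\to\Delta_{C-1}$ with the following property. For every $(f_i)\in X_m$ and every color $\gamma$, at most $r-1$ of the coordinates $F_\gamma(f_i)$ are positive.
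\end{lemma}

\begin{proof}
For $x\in\Z$ let $a_x(f)$ be the proportion of the interval $[\frac{x-1}n,\frac xn]$ on which $f\equiv x \pmod s$. This is continuous in $f$. It depends only on $x$ modulo $n$, because $n\equiv m \pmod s$. Put
\[
F'_\gamma(f)=\sum_{S\text{ of color }\gamma}\ \prod_{x\in S}\max\{a_x(f)-\tfrac12,0\}.
\]
For $(f_i)\in X_m$ we have $\sum_i a_x(f_i)=1$, so the sets $\{x:a_x(f_i)>\frac12\}$ are pairwise disjoint. Hence at most $r-1$ of the numbers $F'_\gamma(f_i)$ are positive. It remains to show that $F'(f)\ne0$, for then we can normalize.

Lift $f$ to $\tilde f\in L_m$ and put $g(x)=x-\tilde f(x/n)$. Then $g(x+n)=g(x)+sk$. Moreover $g(x)-g(x-1)\le1$, with equality only if $\tilde f$ is constant on $[\frac{x-1}n,\frac xn]$. Let $x_j$ be the least $x$ with $g(x)\ge sj$. Then $g(x_j)=sj$ and $g(x_j-1)=sj-1$, so $a_{x_j}(f)=1$. Also $x_{j+1}\ge x_j+s$ and $x_{j+k}=x_j+n$. Thus $x_1,\dots,x_k$ form an $s$-stable set that contributes to $F'(f)$.
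\end{proof}

For $s=r$ and $C=c+1$, the points $F(f_i)\in\Delta_c\subseteq\R^c$ are never all equal. Subtracting their mean gives an $\mathfrak S_r$-equivariant map
\begin{equation}\label{eq:test}
X_m\longrightarrow W_r^{\oplus c}\setminus\{0\}.
\end{equation}

\subsection{Posets of regular vectors}
Call $y\in\Z^s$ \emph{regular} if its coordinates are pairwise incongruent modulo $s$. Let $\mathcal P$ be the poset of regular vectors and let $b=(0,1,\dots,s-1)$. The \emph{rank} of $y\in\mathcal P$ is the integer $\rho(y)=\frac1s\sum_i(y_i-b_i)$.

For $\alpha\in\Z/s$ define $\nu_\alpha\colon\Z^s\to\Z$ as follows: $\nu_\alpha(b)=0$, and $\nu_\alpha(\psi+\eps_i)-\nu_\alpha(\psi)$ equals $1$ if $\psi_i\equiv\alpha$ and $0$ otherwise. Then
\begin{equation}\label{eq:flow}
\nu_{\alpha-1}(\psi)-\nu_\alpha(\psi)=|\{i:\psi_i\equiv\alpha\}|-1,
\end{equation}
since this holds at $b$ and both sides change equally when $\eps_i$ is added. So $\psi$ is regular of rank $g$ if and only if $\nu_\alpha(\psi)=g$ for all $\alpha$. The next lemma is the usual parking argument.

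\begin{lemma}\label{lem:park}
A vector $\psi$ lies below a regular vector of rank $g$ if and only if $\nu_\alpha(\psi)\le g$ for all $\alpha$.
\end{lemma}

\begin{proof}
Necessity holds since $\nu_\alpha$ is monotone. Conversely, suppose that all $\nu_\alpha(\psi)\le g$, and that not all are equal to $g$. Then there is an $i$ with $\nu_{\psi_i}(\psi)<g$. This is clear if no $\nu_\alpha$ equals $g$. Otherwise choose $\alpha$ with $\nu_\alpha<g=\nu_{\alpha-1}$ and use \eqref{eq:flow}. Replace $\psi$ by $\psi+\eps_i$ and repeat.
\end{proof}

Fix $\mu\in\Z$ and simplicial complexes $\dots\subseteq K_j\subseteq K_{j+1}\subseteq\cdots$ on the index set $\Z/s$, each containing the empty face. Put $\beta^j=b+(\mu+j)\one$. Call $\psi\in\Z^s$ \emph{$j$-admissible} if $\psi\ge\beta^j$ and its \emph{tight set} $\{i:\psi_i=\beta^j_i\}$ belongs to $K_j$. If $\psi$ is $j$-admissible, then so is every larger vector. Furthermore $\psi$ is then $j'$-admissible for all $j'<j$, and $\psi+\one$ is $(j+1)$-admissible.

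Call $y$ \emph{admissible} if it is regular and $\rho(y)$-admissible. Let $M(\psi)$ be the set of admissible $y\ge\psi$, and let $g(\psi)$ be the least rank in $M(\psi)$. The induction below is modeled on Koszul filtrations \cite{CTV}.

\begin{lemma}\label{lem:poset}
Let $z$ be admissible and $\psi\le z$. Then $\Pi(\psi)=\{y\in M(\psi):y<z\}$ is $(\rho(z)-g(\psi)-2)$-connected.
\end{lemma}

\begin{proof}
We use induction on $\sum_i(z_i-\psi_i)$ and write $g=g(\psi)$. If $\psi=z$ there is nothing to prove. If $\psi<z$ is admissible, then $\Pi(\psi)$ is a cone. So assume that $\psi$ is not admissible.

\emph{Case (a): $\psi\not\ge\beta^g$.} Replacing $\psi$ by the coordinatewise maximum of $\psi$ and $\beta^g$ does not change $M(\psi)$, and induction applies.

\emph{Case (b): $\psi\ge\beta^g$, with tight set $B\notin K_g$.} Let $\mathcal S$ consist of the sets $S\subseteq B$ such that $B\setminus S\in K_g$ and $\nu_\alpha(\psi+\eps_S)\le g$ for all $\alpha$. Then $\emptyset\notin\mathcal S$. The $\psi_i$ with $i\in B$ are pairwise incongruent, so $\mathcal S$ is closed under unions. By Lemma~\ref{lem:park}, $g(\psi+\eps_S)=g$ for $S\in\mathcal S$.

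If $y\in M(\psi)$ has rank $g$, then $\{i\in B:y_i>\psi_i\}\in\mathcal S$. In particular $\mathcal S\ne\emptyset$. If $y\in M(\psi)$ has larger rank, then $y\ge\beta^{g+1}$, so $y\ge\psi+\eps_B$. Hence $M(\psi)=\bigcup_{S\in\mathcal S}M(\psi+\eps_S)$. The complexes $\Pi(\psi+\eps_S)$ with $S\in\mathcal S$ and $\psi+\eps_S\le z$ therefore form a nonempty family that covers $\Pi(\psi)$ and is closed under intersection. Apply induction and (G2).

\emph{Case (c): $\psi$ is $g$-admissible.} If $\psi$ were regular, it would have rank at most $g$ and be admissible. So $\psi_i\equiv\psi_{i'}\equiv\alpha$ for some $i\ne i'$, and
\[
M(\psi)=M(\psi+\eps_i)\cup M(\psi+\eps_{i'}).
\]
By \eqref{eq:flow} we have $\nu_\alpha(\psi)<\nu_{\alpha-1}(\psi)\le g$. Hence $g(\psi+\eps_i)=g(\psi+\eps_{i'})=g$ by Lemma~\ref{lem:park}. The intersection is $M(\psi+\eps_i+\eps_{i'})$. It contains $M(\psi)+\one$, so its least rank is at most $g+1$. If only one of $\psi+\eps_i$ and $\psi+\eps_{i'}$ lies below $z$, apply induction to that one. Otherwise apply induction and (G1).
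\end{proof}

\begin{corollary}\label{cor:interval}
Every open interval $(y,z)$ of $\mathcal P$ is $(\rho(z)-\rho(y)-3)$-connected.
\end{corollary}

\begin{proof}
Choose $\mu$ so small that $y+\one$ and all elements of $[y,z]$ are admissible. The interval is the union of the $\Pi(y+\eps_S)$ with $S\neq\emptyset$ and $y+\eps_S\le z$. Since $y+\eps_S\le y+\one$, we have $g(y+\eps_S)=\rho(y)+1$. Apply Lemma~\ref{lem:poset} and (G2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conn}}
Let $D_m$ be the simplicial complex whose vertices are the orbits of $\mathcal P$ under translation by $m\one$. A set of orbits is a face if its union is a chain. The link of the orbit of $y$ is the open interval $(y,y+m\one)$.

A point of $\wt D_m$ is a nondecreasing step function $f\colon\R\to\mathcal P$ with $f(t+1)=f(t)+m\one$. The times that $f$ spends in the various orbits during one period define a point of $D_m$, and this point determines $f$ up to translation in $t$. The translation is recorded by $\int_0^1\rho(f(t))\,dt$. Hence $\wt D_m\cong D_m\times\R$.

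\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We build $D_m$ one vertex at a time, as in \cite{BB}. Every vertex has a unique representative $y=b+j\one+w$ with $0\le j<m$ and $\sum w_i=0$. Vertices with the same $j$ are not adjacent. We start with the $m$ vertices that have $w=0$, which span a simplex.

For $w\ne0$ let $\mu=\min_iw_i<0$ and $A=\{i:w_i=\mu\}$. This is a nonempty proper subset of $\Z/s$. Fix a linear order on the subsets of $\Z/s$ that extends inclusion. Add the vertices by decreasing $\mu$, then by increasing $A$, then by increasing $j$, breaking ties arbitrarily. Each vertex has finitely many predecessors. By (G1) it suffices to show that the earlier vertices span an $(m-3)$-connected subcomplex of the link of $y$.

Let $K^+$ consist of $A$ and all sets that precede it, and let $K^-=K^+\setminus\{A\}$. Define admissibility using this $\mu$, with $K_l=K^-$ for $l<m$ and $K_l=K^+$ for $l\ge m$. Then $z=y+m\one$ is admissible, and the earlier vertices in $(y,z)$ are exactly the admissible ones. Each of them lies above $\beta^{j+1}$, hence above $y+\eps_A$. So the subcomplex in question is $\Pi(y+\eps_A)$. By Lemma~\ref{lem:poset} it remains to show that $g(y+\eps_A)=j+1$.

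Choose $i\in A$ with $i+1\notin A$, and let $i'$ be the index with $y_{i'}\equiv y_i+1\pmod s$. Then $i'+w_{i'}\equiv i+\mu+1$. If $w_{i'}=\mu$, then $i+1=i'\in A$. If $w_{i'}=\mu+1$, then $i'=i$. Both are impossible, so $w_{i'}\ge\mu+2$. Therefore $y+\one+\eps_i-\eps_{i'}$ is regular of rank $j+1$, lies above $y+\eps_A$ and above $\beta^{j+1}$, and has tight set $A\setminus\{i\}\in K^-$. It is thus admissible, as required.
\end{proof}

The pair $(\wt N_m^s,\wt X_m)$ is the quotient of $(L_m^s,\wt D_m)$ by a free action of $(s\Z)^s$, and $L_m^s$ is contractible. This gives the following consequence.

\begin{corollary}\label{cor:phase}
The phase map $\wt X_m\to(S^1)^s$ induces an isomorphism in cohomology in all degrees $q\le m-2$.
\end{corollary}

\subsection{Coverings by permuted pieces}\label{sub:cover}
In this subsection and the next, $s=p$ is an odd prime and $p\nmid m$.

The circle $\T=\R/p\Z$ acts on $\wt N_m$ and $N_m$ by $f\mapsto f(\cdot+\tau)$. This multiplies the phase by $e^{2\pi\mathrm im\tau/p}$. So $\Gamma=G\times\T$ acts on $X_m$, on $\wt X_m$, and on the torus of phases $T=(S^1)^p$. Let $v$ be the standard generator of $H^2(B\T)$ and put $\mathcal R=H^*(B\Gamma)$. We call a class in $H^*_\Gamma(Y)$ \emph{polynomial} if it comes from $\mathcal R$.

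\begin{lemma}\label{lem:torus}
Let $q$ be even and $\xi\in H^q_\Gamma(T)$. If $q\ne p-1$, or if $\xi$ vanishes in $H^{q}(T)$, then $\xi$ is polynomial.
\end{lemma}

\begin{proof}
We compare dimensions. The stabilizers of $\T$ on $T$ have order $m$, which is prime to $p$. So $H^*_\Gamma(T)=H^*_G(T/\T)$. Moreover $H^i(T/\T)=\Lambda^iJ$ injects into $H^i(T)=\Lambda^i\F_p^p$, where $J$ is the sum-zero submodule of $\F_p^p$. For $0<i<p$ the middle term of
\[
0\to\Lambda^iJ\to\Lambda^i\F_p^p\to\Lambda^{i-1}J\to0
\]
is projective, since the stabilizer of an $i$-subset has order prime to $p$. Hence for $i<q$ and $i\le p-1$,
\[
H^{q-i}(G;\Lambda^iJ)\cong\wh H^{q-2i}(G;\F_p).
\]
This has dimension $1$ if $i\equiv q/2\pmod h$, and is zero otherwise. The invariants $(\Lambda^qJ)^G$ have dimension $1$ for $q\in\{0,p-1\}$. They vanish for all other even $q$, because the stabilizer in $G$ of a $q$-subset then acts on it by odd permutations as well. The Serre spectral sequence therefore bounds $\dim H^q_\Gamma(T)$ as in the table.
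\[
\begin{array}{l|c|l}
\text{degree}&\text{bound}&\text{polynomial classes}\\\hline
q<p-1&1&v^{q/2}\\
q=p-1&3&v^{h},\ U\\
q>p-1,\ (p-1)\nmid q&2&v^{q/2},\ Uv^{q/2-h}\\
q>p-1,\ (p-1)\mid q&3&v^{q/2},\ Uv^{q/2-h},\ U^{q/(p-1)}
\end{array}
\]
For $q=p-1$ it also shows that the kernel of the restriction to $H^q(T)$ has dimension at most $2$.

It remains to see that the classes in each row are linearly independent. Let $\zeta=e^{2\pi\mathrm i/p}$. The point $(\zeta^{li})_i\in T$ is fixed by a subgroup of $C_p\times\T$ that projects isomorphically to $C_p$. On this subgroup $v$ restricts to $au$, where $a$ runs through $\F_p$ as $l$ does. Up to nonzero factors, the classes in a row restrict to the functions $a^{q/2}$, $a^{q/2-h}$, and $1$ of $a\in\F_p$, as far as they are listed. These are independent, as one sees by evaluating at $0$, at a nonzero square, and at a nonsquare.
\end{proof}

\begin{corollary}\label{cor:restrict}
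If $q\le m-2$ is even, then every class in $H^q_\Gamma(X_m)$ pulls back to a polynomial class on $\wt X_m$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:phase} the pullback comes from a class $\xi\in H^q_\Gamma(T)$. If $q=p-1$, then $m>p$, so $X_{m-p}$ is nonempty. By (F), the fiber of $\wt X_m\to X_m$ over a point of $X_{m-p}$ maps to $T$ by a homotopy equivalence. A class of positive degree that is pulled back from $X_m$ vanishes on this fiber. So $\xi$ vanishes in $H^q(T)$. Now apply Lemma~\ref{lem:torus}.
\end{proof}

The next lemma plays the role of the covering in \cite{BHZ}.

\begin{lemma}\label{lem:gysin}
There is an $\mathcal R$-linear map $\Theta\colon H_\Gamma^{*-2p}(X_{m-p})\to H^*_\Gamma(X_m)$ with the following properties.
\begin{enumerate}
\item[(i)] It sends polynomial classes to polynomial classes.
\item[(ii)] If $\xi\in H^*_\Gamma(X_m)$ pulls back to zero on $\wt X_m$, then $U\xi$ lies in the image of $\Theta$.
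\end{enumerate}
\end{lemma}

\begin{proof}
Let $\wh N$ be the mapping cylinder of $\pi$. Write its points as $[f,\lambda]$ with $f\in\wt N_m$ and $\lambda\in[0,1]$, where $\lambda=0$ is the end $N_m$. Let $\wh X\subseteq\wh N^p$ be the preimage of $X_m$. It deformation retracts equivariantly to $X_m$. Let $\partial\subseteq\wh X$ be given by $\max_i\lambda_i=1$. It contains $\wt X_m$ as the set where all $\lambda_i=1$.

The map $(\lambda_i\varphi(f_i))_i$ sends $(\wh X,\partial)$ equivariantly to the unit polydisc in $\mathbb C^p$ and its boundary. Let $\theta\in H^{2p}_\Gamma(\wh X,\partial)$ be the pullback of the Thom class. The fiber of $(\wh X,\partial)$ over $(f_i)\in X_m$ is the product of the pairs $(\operatorname{cone}\pi^{-1}(f_i),\pi^{-1}(f_i))$. By (F), this pair is acyclic over $X_m\setminus X_{m-p}$. Over the closed set $X_{m-p}$ its cohomology is one-dimensional and spanned by $\theta$. The Leray spectral sequence thus gives an $\mathcal R$-linear isomorphism
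\[
H^{*-2p}_\Gamma(X_{m-p})\cong H^*_\Gamma(\wh X,\partial),\qquad 1\mapsto\theta .
\]
Let $\Theta$ be its composition with $H^*_\Gamma(\wh X,\partial)\to H^*_\Gamma(\wh X)=H^*_\Gamma(X_m)$. Then $\Theta(1)$ is the Euler class of the representation $\mathbb C^p$, which proves (i).

Cover $\partial$ by the open sets $V_1=\{\text{all }\lambda_i>0\}$ and $V_2=\partial\setminus\wt X_m$. The set $V_1$ deformation retracts to $\wt X_m$, so $\xi$ vanishes on it. On $V_2$ the $\lambda_i$ are not all equal, so $V_2$ maps equivariantly to $W_p\setminus\{0\}$ and $U$ vanishes on it. Hence $U\xi$ vanishes on $\partial$, which proves (ii).
\end{proof}

In lower degrees a second covering gives a stronger conclusion. It rests on the following vanishing statement. For $y\le z$ in $\mathcal P$, let $\wt O(y,z)$ be the space of nondecreasing step functions $(0,1)\to\mathcal P$ with first value $y$ and last value $z$. Let $O(y,z)$ be the open subset on which all jumps of all coordinates are smaller than $p$.

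\begin{lemma}\label{lem:open}
The compactly supported cohomology $H^j_c(O(y,z))$ vanishes for $j<\rho(z)-\rho(y)$.
\end{lemma}

\begin{proof}
We use induction on $w=\rho(z)-\rho(y)$, the case $w=0$ being trivial. The space $\wt O(y,z)$ is the union of the open simplices of $[y,z]$ that contain both $y$ and $z$. So $H^j_c(\wt O(y,z))=\wt H^{j-2}((y,z))$, which vanishes for $j<w$ by Corollary~\ref{cor:interval}.

Split off the largest possible multiple of $p$ from every jump of every coordinate. This stratifies $\wt O(y,z)\setminus O(y,z)$ into the locally closed sets
\[
O(y,z-pa)\times\prod_i\Sym^{a_i}\big((0,1)\big),\qquad 0\neq a\in\Z_{\ge0}^p,\quad z-pa\ge y.
\]
For $a_i\ge1$ we have $\Sym^{a_i}((0,1))\cong\R\times[0,\infty)^{a_i-1}$. Its compactly supported cohomology is zero if $a_i\ge2$, and lies in degree $1$ if $a_i=1$. Since $\rho(z-pa)=\rho(z)-\sum a_i$, induction shows that $H^j_c$ of every stratum vanishes for $j<w$. The same then holds for their union. The exact sequence of the open subset $O(y,z)\subseteq\wt O(y,z)$ gives the claim.
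\end{proof}

\begin{lemma}\label{lem:low}
If $q\le m-p$ and $\xi\in H^q_\Gamma(X_m)$, then $U\xi$ is polynomial.
\end{lemma}

\begin{proof}
Let $E=\bigcup_{a\ge0}X_{m+pa}$, with the direct limit topology. Restriction to $[0,1)$ identifies $E$ with the space of all step functions $[0,1)\to\mathfrak S_p$. This is the standard contractible complex $E\mathfrak S_p$. It has one cell for each finite sequence of permutations in which consecutive terms differ.

For a cell, let $d_i$ be the sum of the jumps of $f_i$ inside $(0,1)$, each read in $\{1,\dots,p-1\}$. The cost of $f_i$ lies between $d_i$ and $d_i+p-1$ and is congruent to $m$. So $f_i\in N_m$ if and only if $d_i\le m$. This condition defines a $\T$-invariant subcomplex $E_i$. The group $G$ permutes the $E_i$, and $\bigcap_iE_i=X_m$. Put $B=\bigcup_iE_i$.

Filter the pair $(E,B)$ by $\sum_id_i$. Each stratum is a finite disjoint union of spaces $O(y,y+d)$ with $d\ge(m+1)\one$. By Lemma~\ref{lem:open}, $H^j(E,B)=0$ for $j\le m$. Hence all classes in $H^j_\Gamma(B)$ with $j\le m-1$ are polynomial.

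Now let
\[
B'=\{(f,\lambda)\in E\times\Delta_{p-1}: f\in E_i\text{ whenever }\lambda_i>0\}.
\]
The projection $B'\to B$ is equivariant, and it is a homotopy equivalence by the projection lemma for coverings. The open subset of $B'$ on which all $\lambda_i>0$ is equivariantly homeomorphic to $X_m\times W_p$. The Thom isomorphism and excision turn $\xi$ into a class in $H_\Gamma^{q+p-1}(B')$ whose restriction to $X_m\times\{0\}$ is $U\xi$. This class is polynomial since $q+p-1\le m-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}
Call $\xi\in H^*_\Gamma(X_m)$ \emph{$a$-tame} if $U^a\xi$ is equal to a polynomial class in the localization $H^*_\Gamma(X_m)[U^{-1}]$.

\begin{proposition}\label{prop:tame}
Let $q\le m-2$ be even. Then every $\xi\in H^q_\Gamma(X_m)$ is $a$-tame both for $a=\lfloor q/(p+1)\rfloor$ and for $a=\max\{1,\,q-m+p+1\}$.
\end{proposition}

\begin{proof}
We use induction on $m$. By Corollary~\ref{cor:restrict} and Lemma~\ref{lem:gysin},
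\[
U(\xi-P)=\Theta(\xi')\quad\text{with } P\in\mathcal R \text{ and } \xi'\in H_\Gamma^{q-p-1}(X_{m-p}).
\]
If $q<p+1$, then $\xi'=0$. So $\xi$ is $0$-tame, and hence $a$-tame for all $a\ge0$. Otherwise $m-p\ge3$, and $q-p-1$ is even and at most $(m-p)-2$. So induction applies to $\xi'$. If $\xi'$ is $a$-tame, then $\xi$ is $(a+1)$-tame by Lemma~\ref{lem:gysin}(i). This gives the first value.

The second value follows from Lemma~\ref{lem:low} if $q\le m-p$. If $q>m-p$, then $\xi'$ is $(q-m+p)$-tame by induction, and the second value follows as well.
\end{proof}

Next we restrict to fixed sets, following Borel's method \cite{Bor}. Put $\kappa=\lfloor m/p\rfloor+1$.

\begin{lemma}\label{lem:fixed}
A nonzero homogeneous polynomial $Q(u,v)$ that vanishes in $H^*_{C_p\times\T}(X_m)[u^{-1}]$ has degree at least $(p-1)\kappa$ as a polynomial in $u$ and $v$.
\end{lemma}

\begin{proof}
We first show that $v^{\kappa-1}\ne0$ in $H^*_\T(N_m)$. This is clear for $m<p$. For $m>p$, apply the first part of the proof of Lemma~\ref{lem:gysin} to the single factor $(\wh N,\wt N_m)$. It gives an exact sequence of $\F_p[v]$-modules
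\[
H_\T^{q-1}(\wt N_m)\to H_\T^{q-2}(N_{m-p})\to H_\T^q(N_m),
\]
in which the second map sends $1$ to $mv$. The phase is a homotopy equivalence and $p\nmid m$, so $H^*_\T(\wt N_m)$ vanishes in positive degrees. The second map is thus injective for $q\ge2$, and the claim follows by induction on $m$.

For $l\in\F_p^\times$, embed $N_m$ in $X_m$ by $f\mapsto(f+li)_{i\in\Z/p}$. On the image, the cyclic shift acts by $f\mapsto f\pm l$. This is the translation by an integer $\tau$ with $m\tau\equiv\pm l\pmod p$. So the image is invariant under $C_p\times\T$. Moreover $C_p\times\T=C'\times\T$, where $C'\cong C_p$ acts trivially on the image.

The Borel cohomology of the image is therefore $H^*(BC')\otimes H^*_\T(N_m)$. Here $u$ generates $H^2(BC')$, and $v+au$ is the standard class of the second factor, where $a$ runs through $\F_p^\times$ as $l$ does. Expand $Q$ in $u$ and $v+au$. By the first paragraph, $(v+au)^\kappa$ divides $Q$. This holds for all $p-1$ values of $a$.
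\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We have $m=(p-1)c$ and $p\nmid m$. Suppose that $U^c=0$ in $H^m_G(X_m)$. The Gysin sequence that relates $H^*_\Gamma$ to $H^*_G$ gives $U^c=v\xi$ for some $\xi\in H^{m-2}_\Gamma(X_m)$. By Proposition~\ref{prop:tame}, $\xi$ is $a$-tame for
\[
a=\min\Big\{\Big\lfloor\frac{m-2}{p+1}\Big\rfloor,\ p-1\Big\}.
\]
Hence $U^{c+a}-vP$ vanishes in $H^*_\Gamma(X_m)[U^{-1}]$ for some homogeneous $P\in\mathcal R$ of even degree. Its restriction to $C_p\times\T$ is a homogeneous polynomial in $u$ and $v$ of degree $h(c+a)$. This polynomial is not divisible by $v$, so it is nonzero. Lemma~\ref{lem:fixed} gives $c+a\ge2\kappa$.

Write $c=pc_1+c_0$ with $1\le c_0\le p-1$. Then $\kappa=c-c_1$, and so
\[
a\ \ge\ c-2c_1=(p-2)c_1+c_0 .
\]
We check that this is impossible.
\begin{itemize}
\item If $c<p$, it says $a\ge c$. But $a\le(m-2)/(p+1)<c$.
\item If $c=p+1$, it says $a\ge p-1$. But $a\le\lfloor(p^2-3)/(p+1)\rfloor=p-2$.
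\item If $c\ge p+2$, then either $c_1=1$ and $c_0\ge2$, or $c_1\ge2$. In both cases it gives $a\ge p$. But $a\le p-1$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}
Fix $c\ge1$. Let $Z(r,\delta)$ be the statement that
\[
\chi\big(\KG^r(n,k)_{r\text{-stab}}\big)\ge c+2\qquad\text{for all } k\ge1 \text{ and } n\ge rk+(r-1)c+\delta.
\]
It suffices to check this for the smallest such $n$, since an $r$-stable subset of $\{1,\dots,n\}$ stays $r$-stable when $n$ grows. The following lemma is the reduction of \cite{ADL}, with the excess $\delta$ recorded.

\begin{lemma}\label{lem:product}
The statements $Z(r_1,\delta_1)$ and $Z(r_2,\delta_2)$ together imply $Z(r_1r_2,\delta_1+r_1\delta_2)$.
\end{lemma}

\begin{proof}
Put $r=r_1r_2$ and $k'=r_2k+(r_2-1)c+\delta_2$. Let
\[
n=r_1k'+(r_1-1)c+\delta_1=rk+(r-1)c+\delta_1+r_1\delta_2,
\]
and color the $r$-stable $k$-subsets of $\Z/n$ with $c+1$ colors. Let $S$ be an $r_1$-stable $k'$-set. A subset of $S$ that is $r_2$-stable in the cyclic order of $S$ is $r$-stable in $\Z/n$. By $Z(r_2,\delta_2)$, the set $S$ contains $r_2$ pairwise disjoint $r$-stable $k$-sets of one color. Give $S$ that color. By $Z(r_1,\delta_1)$ there are $r_1$ pairwise disjoint sets $S$ of the same color. Together they contain a monochromatic edge.
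\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound $c+2$ holds already for $\KG^r(n,k)$. For the lower bound we have three basic cases.
\begin{itemize}
\item $Z(2,0)$ is Schrijver's theorem.
\item $Z(p,0)$ holds for every odd prime $p\nmid c$, by \eqref{eq:test} and Theorem~\ref{thm:index}.
\item $Z(q,1)$ holds for every prime power $q$. Indeed, for $m=(q-1)c+1$ the space $\wt D_m$ is $((q-1)c-1)$-connected by Theorem~\ref{thm:conn}. By \eqref{eq:test}, a proper coloring with $c+1$ colors would map it equivariantly to the sphere $S(W_q^{\oplus c})$ of dimension $(q-1)c-1$. This contradicts Volovikov's theorem for a regular elementary abelian subgroup of $\mathfrak S_q$.
\end{itemize}
Write $r=q_1\cdots q_j\,r'$, with $j=0$ if no odd prime divides both $r$ and $c$. The first two cases and Lemma~\ref{lem:product} give $Z(r',0)$ if $r'>1$. Using the third case, we multiply successively by $q_j,\dots,q_1$ and obtain $Z(r,\delta)$ with $\delta=\sum_{i=0}^{j-1}q_1\cdots q_i$.
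\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $c=0$ the hypergraph has an edge, so its chromatic number is $2$. For $c\ge1$ we have $j\le1$ in Theorem~\ref{thm:general}. So the only case not covered is $p\mid c$ and $t=0$, in which $n-rk$ is a positive multiple of $p(r-1)$.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Stability larger than the uniformity}
Meunier \cite{Meu} conjectured that for $s\ge r$ and $n\ge sk$,
\begin{equation}\label{eq:meunier}
\chi\big(\KG^r(n,k)_{s\text{-stab}}\big)=\Big\lceil\frac{n-s(k-1)}{r-1}\Big\rceil .
\end{equation}
The upper bound follows by coloring $S\subseteq\{1,\dots,n\}$ with $\lceil\min S/(r-1)\rceil$. For $s>r\ge3$, the cases obtained in \cite{Dan} have $r$ a power of two.

\begin{corollary}
Let $r\ge3$ and $n\ge sk$, and suppose that there is a prime $\ell$ with $r\le\ell\le s$. If $n-s(k-1)\not\equiv1\pmod{r-1}$, then \eqref{eq:meunier} holds.
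\end{corollary}

\begin{proof}
Let $m=n-sk$, and take a proper coloring with $C$ colors. It suffices to show that $(r-1)C\ge m+s-1$. For $m=0$ this holds because there are $s$ pairwise disjoint vertices.

Let $m\ge1$. Let $Y\subseteq(\Delta_{C-1})^s$ consist of the tuples in which each color lies in the support of at most $r-1$ entries. This is a polytopal complex of dimension at most $(r-1)C-s$. The group $\Z/\ell$ acts on it by shifting the first $\ell$ entries. The action is free, since $\ell\ge r$ entries cannot all be equal. Lemma~\ref{lem:test} gives an equivariant map $\wt D_m\to Y$. By Theorem~\ref{thm:conn} and Dold's theorem, $\dim Y\ge m-1$.
\end{proof}

\subsection{The excluded values}
The condition $p\nmid m$ enters the index calculation in Lemmas~\ref{lem:torus} and~\ref{lem:fixed}. Both need the circle to act on the phase with a weight prime to $p$. For $p\mid m$ these arguments do not apply, and we make no claim that Conjecture~\ref{conj} holds when $n-rk$ is a positive multiple of $p(r-1)$.

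\begin{thebibliography}{99}
\bibitem{ADL} N. Alon, L. Drewnowski, T. \L uczak, \emph{Stable Kneser hypergraphs and ideals in $\mathbb N$ with the Nikod\'ym property}, Proc. Amer. Math. Soc. 137 (2009), 467--471.
\bibitem{AFL} N. Alon, P. Frankl, L. Lov\'asz, \emph{The chromatic number of Kneser hypergraphs}, Trans. Amer. Math. Soc. 298 (1986), 359--370.
\bibitem{BB} M. Bestvina, N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.
\bibitem{Bjo} A. Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.
\bibitem{BBM} P. V. M. Blagojevi\'c, A. S. Dimitrijevi\'c Blagojevi\'c, J. McCleary, \emph{Equilateral triangles on a Jordan curve and a generalization of a theorem of Dold}, Topology Appl. 156 (2008), 16--23.
\bibitem{BHZ} P. V. M. Blagojevi\'c, A. Haase, G. M. Ziegler, \emph{Tverberg-type theorems for matroids: A counterexample and a proof}, Combinatorica 39 (2019); arXiv:1705.03624.
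\bibitem{BLZ} P. V. M. Blagojevi\'c, W. L\"uck, G. M. Ziegler, \emph{Equivariant topology of configuration spaces}, J. Topology 8 (2015), 414--456.
\bibitem{Bor} A. Borel, \emph{Seminar on Transformation Groups}, Ann. of Math. Studies 46, Princeton, 1960.
\bibitem{Che} P.-A. Chen, \emph{On the multichromatic number of $s$-stable Kneser graphs}, J. Graph Theory 79 (2015), 233--248.
\bibitem{CPZ} W.-C. Chen, A. Parker, S. Zerbib, \emph{The chromatic number of $3$-stable Kneser graphs}, arXiv:2607.12912.
\bibitem{CTV} A. Conca, N. V. Trung, G. Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. 89 (2001), 201--216.
\bibitem{Dan} H. R. Daneshpajouh, \emph{On the chromatic number of stable Kneser hypergraphs: Verifying the conjecture for new families}, arXiv:2509.22026.
\bibitem{Dol} A. Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. 19 (1983), 65--69.
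\bibitem{FH} E. Fadell, S. Husseini, \emph{An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems}, Ergodic Theory Dynam. Systems 8 (1988), 73--85.
\bibitem{Fri} F. Frick, \emph{Chromatic numbers of stable Kneser hypergraphs via topological Tverberg-type theorems}, Int. Math. Res. Not. (2020); arXiv:1710.09434.
\bibitem{Lov} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978), 319--324.
\bibitem{Meu} F. Meunier, \emph{The chromatic number of almost stable Kneser hypergraphs}, J. Combin. Theory Ser. A 118 (2011), 1820--1828.
\bibitem{Sch} A. Schrijver, \emph{Vertex-critical subgraphs of Kneser graphs}, Nieuw Arch. Wisk. 26 (1978), 454--461.
\bibitem{Vol} A. Yu. Volovikov, \emph{On a topological generalization of the Tverberg theorem}, Math. Notes 59 (1996), 324--326.
\bibitem{Zie} G. M. Ziegler, \emph{Generalized Kneser coloring theorems with combinatorial proofs}, Invent. Math. 147 (2002), 671--691.
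\end{thebibliography}

\end{document}
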